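\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\pin}{\mathrm{in}}
\newcommand{\pout}{\mathrm{out}}

\begin{document}
\title{Traveling Salesman with Distances One and Two using Cycle Nodes:\\
A Graphical Transformation and a $(9/8+\varepsilon)$-Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Traveling Salesman Problem with distances one and two, $(1,2)$-TSP, through cycle covers and matchings. The best approximation ratio known for this problem has been $8/7$ since 2006. It was recently shown that a nearly maximum $2$-matching without cycles of length three or four can be found in polynomial time. However, joining the cycles of such a $2$-matching to one another in the classical way cannot give a ratio below $8/7$. To get past this obstacle, we introduce a graph transformation that gives each cycle a node of its own and splits each vertex into two ports. Every matching of the transformed graph describes a cover of the original graph by paths. We prove that, in a Hamiltonian graph on $n$ vertices whose given cycles have length at least $g$, a maximum matching yields at most $n/(g+3)+1/2$ paths. Taking $g=5$ gives a polynomial-time $(9/8+\varepsilon)$-approximation algorithm for $(1,2)$-TSP, for every fixed $\varepsilon>0$. Finally, we show that our analysis of the transformation is tight for $g=5$.
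\end{abstract}

\section{Introduction}

The Traveling Salesman Problem (TSP) asks for a shortest tour through $n$ points. In $(1,2)$-TSP, the distances are symmetric and each of them is one or two. This is the most direct optimization version of the Hamiltonian cycle problem: the pairs at distance one form a graph, and a short tour is essentially a cover of that graph by few disjoint paths. The problem is APX-hard \cite{PY93}, and it is NP-hard to approximate within any factor below $535/534$ \cite{KS12}.

Papadimitriou and Yannakakis \cite{PY93} gave a $7/6$-approximation algorithm. It computes a minimum triangle-free cycle cover \cite{H84} and patches the cycles together, guided by a matching between cycles and vertices. Bl\"aser and Shankar Ram \cite{BS05} improved the ratio to $65/56$, and Berman and Karpinski \cite{BK06} reached $8/7$ by local search. Adamaszek, Mnich and Paluch \cite{AMP18} later obtained faster algorithms with ratios $7/6$ and $8/7$. To our knowledge, it has remained open whether any ratio below $8/7$ can be achieved in polynomial time.

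A natural way forward is to start from longer cycles. Excluding all cycles of length at most five is NP-hard, by a result of Papadimitriou reported in \cite{CP80}. For cycles of length at most four, Noguchi and Terao \cite{NT26} recently gave a polynomial-time approximation scheme. This alone does not suffice. As we show in Section \ref{sec:pre}, a method that only adds edges between different cycles may be left with about $n/7$ paths, even if all cycles have length at least five. The difficulty is that a cycle can be useful in two ways. It can be attached as a whole to something else, or it can be cut into segments that receive other cycles and are joined to each other. Choosing between these roles does not look like a matching problem.

In this paper we show that the choice need not be made in advance. Our construction resembles the graphical transformation of Ahn, Chertkov, Gelfand, Park and Shin \cite{ACGPS}. To make belief propagation work for matchings with odd-cycle constraints, they give each cycle $C$ of an edge-disjoint family a new node $i_C$, so that the resulting model is again of matching type. We also introduce a node $i_C$ for each cycle, but we keep a copy of the cycle next to it. A matching may then use a cycle in both roles at once, and we show that such a conflict can be undone without loss. In the copy, every vertex is split into an entry port and an exit port, and we allow only those connections between ports that cannot close a new cycle.

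In summary, a single maximum matching computation turns a cover of a Hamiltonian graph by cycles of length at least $g$ into a cover by at most $n/(g+3)+1/2$ paths. Together with \cite{NT26}, this gives a $(9/8+\varepsilon)$-approximation for $(1,2)$-TSP. We borrow the idea of matching cycles to vertices from \cite{PY93}. Our analysis uses two classical arguments on Hamiltonicity: passing from the neighbors of a set to their successors along a cycle, as in Chv\'atal and Erd\H{o}s \cite{CE72}, and the toughness of Hamiltonian graphs \cite{C73}.

\subsection{Organization}

Section \ref{sec:pre} relates tours to path covers and states the two known results that we use. Section \ref{sec:gt} defines the transformation and proves its guarantee. Section \ref{sec:alg} derives the approximation algorithm and shows that the analysis is tight. Section \ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:pre}

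\subsection{Path Covers for $(1,2)$-TSP}

All graphs are simple and undirected. An instance of $(1,2)$-TSP is given by a graph $G=(V,E)$ with $n=|V|$. Two distinct vertices are at distance one if they are adjacent, and at distance two otherwise. We write $\OPT$ for the minimum length of a tour. If an optimal tour has $p^*$ steps of length two, then
\[
\OPT=n+p^*.
\]

A \emph{path cover} of $G$ is a family of vertex-disjoint paths that together contain all vertices. A single vertex counts as a path. Concatenating the paths of a path cover with $q$ paths gives a tour of length at most $n+q$. Conversely, an optimal tour gives a path cover with $\max\{p^*,1\}$ paths.

A \emph{$2$-matching} is a set $M\subseteq E$ with at most two edges at each vertex. The components of $(V,M)$ are cycles and paths, and exactly $n-|M|$ of them are paths. We call $M$ \emph{$C_{\le4}$-free} if it contains no cycle of length three or four. A \emph{cycle cover} is a family of vertex-disjoint cycles that together contain all vertices.

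\subsection{Matchings and $2$-Matchings without Short Cycles}

For a graph $F$, let $\nu(F)$ be the maximum size of a matching and let $\odd(F)$ be the number of components with an odd number of vertices. A maximum matching can be found in polynomial time \cite{E65}, and its size is given by the Tutte--Berge formula.

\begin{theorem}[\cite{T47,B58}]\label{thm:tb}
Every graph $F$ satisfies
\[
|V(F)|-2\nu(F)=\max_{S\subseteq V(F)}\big(\odd(F-S)-|S|\big).
\]
\end{theorem}

Noguchi and Terao proved the following.

\begin{theorem}[\cite{NT26}]\label{thm:nt}
For every fixed $\delta>0$, there is a polynomial-time algorithm that finds, in any graph, a $C_{\le4}$-free $2$-matching whose size is at least $1-\delta$ times the maximum.
\end{theorem}

One might hope to beat $8/7$ by joining the cycles of such a $2$-matching to one another. The following example shows why this fails. For $h\ge3$, take a cycle $(z_1,y_1,\dots,z_h,y_h)$ and further disjoint $5$-cycles $L_1,\dots,L_{h-1}$. For each $j<h$, choose two adjacent vertices of $L_j$, join one to $z_j$ and the other to $z_{j+1}$, and add the chord $y_jy_{j+1}$. The graph has $n=7h-5$ vertices and the Hamiltonian cycle
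\[
z_1,L_1,z_2,\dots,L_{h-1},z_h,y_h,y_{h-1},\dots,y_1.
\]
Without the chords, deleting $z_1,\dots,z_h$ leaves $2h-1$ components. Hence every path cover that avoids the chords has at least $h-1=(n-2)/7$ paths. A better algorithm must also reconnect the segments into which it cuts a cycle.

\section{Graphical Transformation for Patching Cycles}\label{sec:gt}

Let $\mathcal C$ be a cycle cover of $G=(V,E)$, and put $k=|\mathcal C|$. Orient each cycle arbitrarily, and write $v^+$ for the successor of $v$ on its cycle. We define an auxiliary graph $G'=(V',E')$ with $E'=E_1\cup E_2\cup E_3\cup E_4$ as follows:
\begin{align*}
V'&=\{\pin(v),\,\pout(v): v\in V\}\cup\{i_C:C\in\mathcal C\},\\
E_1&=\{\pout(v)\,\pin(v^+): v\in V\},\\
E_2&=\{\pin(v)\,\pin(w): vw\in E\},\\
E_3&=\{i_C\,\pin(v),\ i_C\,\pout(v): v\notin V(C),\ v\text{ has a neighbor in }C\},\\
E_4&=\{i_C\,i_{D}: C\ne D,\ \text{some edge of $G$ joins $C$ and $D$}\}.
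\end{align*}
We call $\pin(v)$ and $\pout(v)$ the \emph{entry port} and the \emph{exit port} of $v$, and we call $i_C$ a \emph{cycle node}. The set $E_1$ is a perfect matching of the ports and represents the edges of the cycles. Apart from its edge in $E_1$, an exit port is adjacent only to cycle nodes. This restriction is what prevents new cycles. The graph $G'$ has $2n+k$ nodes and $O(n+|E|)$ edges.

Our main result on this transformation is the following.

\begin{theorem}\label{thm:main}
Let $g\ge3$. Suppose that $G$ is Hamiltonian and that every cycle of $\mathcal C$ has length at least $g$. From a maximum matching of $G'$ one can construct, in polynomial time, a path cover of $G$ with at most
\[
\frac{n}{g+3}+\frac12
\]
paths.
\end{theorem}

The Hamiltonian cycle is used only in the analysis, and the construction does not need to know it.

\subsection{Main Lemmas required to prove Theorem \ref{thm:main}}

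The first lemma translates matchings into path covers. It holds for every graph and every cycle cover.

\begin{lemma}\label{lem:decode}
From any matching $N$ of $G'$ one can construct, in polynomial time, a path cover of $G$ with at most $n+k-|N|$ paths.
\end{lemma}

The second lemma bounds the obstructions to a large matching.

\begin{lemma}\label{lem:barrier}
Under the assumptions of Theorem \ref{thm:main}, every $S\subseteq V'$ satisfies
\[
k+\odd(G'-S)-|S|\le\frac{2n}{g+3}+1.
\]
\end{lemma}

Since $|V'|=2n+k$, Theorem \ref{thm:tb} gives
\begin{equation}\label{eq:value}
n+k-\nu(G')=\frac12\max_{S\subseteq V'}\big(k+\odd(G'-S)-|S|\big).
\end{equation}
Thus the two lemmas imply Theorem \ref{thm:main}.

\subsection{Proof of Lemma \ref{lem:decode}}

We construct the path cover in four steps.
\begin{itemize}
\item[1.] Keep the cycle edge $vv^+$ if $\pout(v)\,\pin(v^+)\in N$, and delete it otherwise. Call a cycle \emph{intact} if it loses no edge, and let $k_0$ be the number of intact cycles. The other cycles fall into oriented paths, called \emph{segments}. There is one segment for each deleted edge, so there are $n-|N\cap E_1|$ segments.

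\item[2.] From $N\setminus E_1$, discard every edge incident with a node $i_C$ whose cycle $C$ is not intact. This discards at most $k-k_0$ edges.

\item[3.] Turn each remaining edge of $N\setminus E_1$ into an edge of $G$, called a \emph{link}. For $\pin(v)\,\pin(w)$, take $vw$. For $i_C\,\pin(v)$ or $i_C\,\pout(v)$, take an edge from $v$ to $C$. For $i_C\,i_D$, take an edge between $C$ and $D$.

\item[4.] Each intact cycle is met by at most one link, as we check below. Delete one edge of the cycle, choosing it at the end of that link if there is one.
\end{itemize}
Call the segments and the paths obtained in Step 4 the \emph{pieces}. They form a path cover of $G$.

If $\pin(v)$ is covered by $N\setminus E_1$, then the cycle edge entering $v$ was deleted, so $v$ is the first vertex of a segment. Likewise, if $\pout(v)$ is covered by $N\setminus E_1$, then $v$ is the last vertex of a segment. In particular, a link can meet an intact cycle $C$ only through the node $i_C$, which justifies Step 4. Each link therefore joins ends of two different pieces. After the links are added, every vertex has degree at most two. This includes a one-vertex segment, which receives at most one link through each port.

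Consider the multigraph whose vertices are the pieces and whose edges are the links. A piece that comes from an intact cycle has degree at most one in it. A link between two segments comes from $E_2$, so each segment has at most one such link. Hence the multigraph is a forest, and the pieces together with the links form a path cover. Its number of paths is the number of pieces minus the number of links, which is at most
\[
\big(n-|N\cap E_1|+k_0\big)-\big(|N\setminus E_1|-(k-k_0)\big)=n+k-|N|.
\]
This proves Lemma \ref{lem:decode}. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:barrier}}

Fix $S\subseteq V'$, and define
\[
\mathcal A=\{C\in\mathcal C: i_C\in S\},\qquad
A=\bigcup_{C\in\mathcal A}V(C),\qquad
\ell=k-|\mathcal A|.
\]
The $\ell$ cycles outside $\mathcal A$ are disjoint from $A$, so
\begin{equation}\label{eq:n}
n\ge g\ell+|A|.
\end{equation}
We first remove the ports of these $\ell$ cycles. Let $G''$ be obtained from $G'$ by deleting both ports of every vertex in $V\setminus A$, and let $S''=S\cap V(G'')$.

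\begin{lemma}\label{lem:delete}
$\odd(G''-S'')-|S''|\ge\odd(G'-S)-|S|$.
\end{lemma}
\begin{proof}
The deleted ports are perfectly matched by edges of $E_1$. We delete them one matched pair at a time and check that the quantity never decreases. If neither port is in $S$, then the two lie in the same component. If that component is odd, what remains of it contains an odd component. If exactly one port is in $S$, then $|S|$ decreases by one and the number of odd components decreases by at most one. If both are in $S$, then only $|S|$ changes, and it decreases.
\end{proof}

From now on, a \emph{component} means a component of $G''-S''$. Let $m$ be the number of odd components that contain a cycle node, and let $x$ be the number of the other odd components. Exactly $\ell$ cycle nodes lie outside $S''$, so $m\le\ell$.

The ports of $G''$ are perfectly matched by $E_1$, because $A$ is a union of cycles. Hence each of the $x$ odd components without a cycle node is left by an edge of $E_1$, whose other end is a port in $S''$. For each such component choose one such port, and say that the component \emph{claims} it. A port lies on only one edge of $E_1$, so it is claimed at most once. Let $u$ be the number of unclaimed ports in $S''$. Then $|S''|=|\mathcal A|+x+u$, and Lemma \ref{lem:delete} gives
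\begin{equation}\label{eq:def}
k+\odd(G'-S)-|S|\le k+(m+x)-(|\mathcal A|+x+u)=\ell+m-u.
\end{equation}

Next, let $T=\{v\in A:\pin(v)\in S''\}$.

\begin{lemma}\label{lem:tough}
At most $\max\{1,|T|\}$ components contain a cycle node or an entry port.
\end{lemma}
\begin{proof}
Assign a component to every $v\in V\setminus T$. If $v\in A$, take the component of $\pin(v)$. If $v$ lies on a cycle $C\notin\mathcal A$, take the component of $i_C$. Every component that contains a cycle node or an entry port is assigned to some vertex.

Two adjacent vertices of $G-T$ receive the same component. This follows from $E_2$ if both are in $A$, and from $E_3$ if exactly one is in $A$. If neither is in $A$, then they lie on the same cycle or their cycle nodes are joined in $E_4$. So the number in question is at most the number of connected components of $G-T$. Deleting $T$ from a Hamiltonian cycle of $G$ leaves at most $\max\{1,|T|\}$ connected parts, and the claim follows.
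\end{proof}

We distinguish two cases: (i) $T$ is empty, and (ii) it is not.

\medskip
\noindent{\bf Case (i).} Lemma \ref{lem:tough} gives $m\le1$. By \eqref{eq:n} and $g\ge3$,
\[
\ell+m-u\le\frac ng+1\le\frac{2n}{g+3}+1,
\]
and \eqref{eq:def} finishes this case.

\medskip
\noindent{\bf Case (ii).} Here the essential point is that $A$ must be large.

\begin{lemma}\label{lem:three}
If $T\ne\emptyset$, then $|A|\ge3m-2u$.
\end{lemma}
\begin{proof}
Fix a Hamiltonian cycle $H$ of $G$. For each of the $m$ odd components $K$ that contain a cycle node, let $W_K$ be the union of the sets $V(C)$ with $i_C\in K$. These sets are nonempty, pairwise disjoint, and disjoint from $A$. By the definition of $E_4$, every neighbor of $W_K$ outside $W_K$ lies in $A$.

Since $T\neq\emptyset$, the set $A$ contains a cycle, so at least three vertices lie outside $W_K$. Consequently $H$ has two edges leaving $W_K$ whose outer ends are distinct. Indeed, $H-W_K$ is a union of paths whose ends are adjacent to $W_K$ along $H$, and it has either two paths or one path with distinct ends. Select two such edges for each $K$. This gives $2m$ distinct edges of $H$. Let $Z\subseteq A$ be the set of their outer ends. Each vertex of $Z$ lies on at most two selected edges.

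If $z\in Z$ lies on an edge selected for $K$, then $E_3$ joins $\pout(z)$ to a cycle node of $K$. Therefore
\begin{equation}\label{eq:out}
\pout(z)\in S''\quad\text{or}\quad\pout(z)\in K.
\end{equation}
We partition $Z$ into three sets:
\begin{align*}
Z_1&=\{z\in Z:\ \pout(z)\text{ is a claimed port of }S''\},\\
Z_2&=\{z\in Z:\ \pout(z)\notin S''\text{ and }\pin(z^+)\notin S''\},\\
Z_3&=Z\setminus(Z_1\cup Z_2).
\end{align*}
They have the following properties.
\begin{itemize}
\item[(a)] \emph{$|Z_3|\le u$.} Let $z\in Z_3$. If $\pout(z)\in S''$, then it is unclaimed. Otherwise $\pin(z^+)\in S''$, and by \eqref{eq:out} its partner $\pout(z)$ in $E_1$ lies in a component with a cycle node. So $\pin(z^+)$ is unclaimed. In both cases the edge $\pout(z)\,\pin(z^+)$ contains an unclaimed port of $S''$, and these edges are disjoint for distinct $z$.

\item[(b)] \emph{Each $z\in Z_2$ lies on exactly one selected edge.} By \eqref{eq:out}, every selected edge at $z$ was selected for the component containing $\pout(z)$. The two edges selected for that component have distinct outer ends.

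\item[(c)] \emph{$|T|\ge m+|Z_1|$.} For $z\in Z_1$, the component that claims $\pout(z)$ contains the entry port $\pin(z^+)$ and no cycle node. Each component claims at most one port, so we obtain $|Z_1|$ distinct components. Apply Lemma \ref{lem:tough} to these together with the $m$ odd components that contain a cycle node.

\item[(d)] \emph{$|A|\ge|T|+|Z_1|+|Z_2|$.} For every $z\in Z_1\cup Z_2$ we have $\pin(z^+)\notin S''$, so $z^+\in A\setminus T$. Distinct vertices have distinct successors.
\end{itemize}
Counting the selected edges at their outer ends and using (a) and (b), we get
\[
2m\le2|Z_1|+|Z_2|+2u.
\]
With (c) and (d), this gives $|A|\ge m+2|Z_1|+|Z_2|\ge3m-2u$.
\end{proof}

Put $\tau=\max\{m-u,0\}$. Then $\tau\le\ell$, and Lemma \ref{lem:three} gives $|A|\ge3\tau$. Using $g\ge3$ and \eqref{eq:n}, we obtain
\[
(g+3)(\ell+\tau)=2g\ell+6\tau-(g-3)(\ell-\tau)\le2g\ell+2|A|\le2n.
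\]
Hence $\ell+m-u\le2n/(g+3)$. By \eqref{eq:def}, this proves Lemma \ref{lem:barrier}. \hfill$\Box$

\section{Approximation Algorithm using the Transformation}\label{sec:alg}

Theorem \ref{thm:main} needs a Hamiltonian graph and a cycle cover. An instance of $(1,2)$-TSP need not provide either, and Theorem \ref{thm:nt} may return paths as well as cycles. Both gaps are closed by the standard device of adding vertices adjacent to everything.

\subsection{The Algorithm and its Ratio}

Fix $0<\varepsilon\le1$ and put $\delta=\varepsilon/3$. For an integer $r$, let $G_r$ be obtained from $G$ by adding $r$ new vertices, each adjacent to all other vertices, old and new. The algorithm is as follows.
\begin{itemize}
\item[1.] If $n<10/\varepsilon$, return an optimal tour, found by enumeration.
\item[2.] Compute a $C_{\le4}$-free $2$-matching $M$ of $G$ by Theorem \ref{thm:nt} with parameter $\delta$. Let $p=n-|M|$ be its number of paths.
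\item[3.] For each $r=\max\{p,5\},\dots,n$, do the following.
\begin{itemize}
\item[3-1.] Form one cycle of $G_r$ from the $p$ paths of $M$ and all $r$ new vertices, placing at least one new vertex after each path. Together with the cycles of $M$, this is a cycle cover of $G_r$ whose cycles all have length at least five.
\item[3-2.] Build the auxiliary graph for $G_r$ and this cover, and find a maximum matching in it. Convert the matching into a path cover of $G_r$ by Lemma \ref{lem:decode}.
\item[3-3.] Delete the new vertices and concatenate the remaining paths into a tour.
\end{itemize}
\item[4.] Return the shortest tour found.
\end{itemize}

\begin{theorem}\label{thm:tsp}
For every fixed $0<\varepsilon\le1$, the algorithm runs in polynomial time and returns a tour of length at most $(9/8+\varepsilon)\OPT$.
\end{theorem}
\begin{proof}
Step 1 handles instances of bounded size. Otherwise the algorithm makes one call to Theorem \ref{thm:nt} and solves at most $n$ matching problems on graphs with $O(n)$ nodes. So it runs in polynomial time.

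Assume that $n\ge10/\varepsilon$, and write $\OPT=n+p^*$. The steps of length one in an optimal tour form a $2$-matching with $n-p^*$ edges. It is $C_{\le4}$-free because $n\ge5$. Hence $|M|\ge(1-\delta)(n-p^*)$, which gives $p\le p^*+\delta n$.

Consider the iteration with $r=\max\{p,p^*,5\}$. It is executed because $r\le n$, and we have
\[
n+r\le n+p^*+\delta n+5\le(1+\delta)\OPT+5.
\]
The graph $G$ has a path cover with $\max\{p^*,1\}\le r$ paths. Joining these through the new vertices shows that $G_r$ is Hamiltonian. By Theorem \ref{thm:main} with $g=5$, Step 3-2 produces
\[
q\le\frac{n+r}{8}+\frac12
\]
paths. Deleting a vertex increases the number of paths by at most one, so Step 3-3 concatenates at most $q+r$ paths. The resulting tour has length at most
\[
n+r+q\le\frac98(n+r)+\frac12
\le\Big(\frac98+\frac{3\varepsilon}8\Big)\OPT+\frac{49}8.
\]
Finally, $\OPT\ge n\ge10/\varepsilon$ implies $49/8\le(5\varepsilon/8)\OPT$, and the theorem follows.
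\end{proof}

The same proof applies with $g=3$ to a maximum $2$-matching, and with $g=4$ to a maximum triangle-free $2$-matching \cite{H84,P23}. It then gives tours of length at most $\frac76\OPT+O(1)$ and $\frac87\OPT+O(1)$, respectively. Thus, up to an additive constant, the transformation also recovers the ratios of \cite{PY93} and \cite{BK06}.

\subsection{Tightness of the Analysis}

We show that, for $g=5$, our bound on $n+k-\nu(G')$ cannot be improved by more than an additive constant. For $h\ge3$, take the oriented cycle
\[
C_0=(z_1,y_1,f_1,z_2,y_2,f_2,\dots,z_h,y_h,f_h)
\]
and further disjoint $5$-cycles $L_1,\dots,L_{h-1}$. Join $L_j$ to $z_j$ and $z_{j+1}$ as in Section \ref{sec:pre}, and add the chords $f_jy_{j+1}$ for $1\le j\le h$, where $y_{h+1}=y_1$. This graph has $n=8h-5$ vertices and the Hamiltonian cycle
\[
z_1,L_1,z_2,\dots,L_{h-1},z_h,y_h,f_{h-1},y_{h-1},\dots,f_1,y_1,f_h.
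\]
Let $\mathcal C=\{C_0,L_1,\dots,L_{h-1}\}$, so that $k=h$, and let
\[
S=\{i_{C_0}\}\cup\{\pin(z_j),\,\pout(z_j),\,\pin(f_j):1\le j\le h\}.
\]
Then $|S|=3h+1$. The $4h-1$ nodes of the forms $i_{L_j}$, $\pin(y_j)$, $\pout(y_j)$ and $\pout(f_j)$ are isolated in $G'-S$. By \eqref{eq:value},
\[
n+k-\nu(G')\ge\frac{h+(4h-1)-(3h+1)}2=h-1=\frac{n-3}{8}.
\]

\section{Conclusion}\label{sec:concl}

We have shown that $(1,2)$-TSP can be approximated within $9/8+\varepsilon$, which improves on the ratio $8/7$. The gain has two sources. One is the recent approximation scheme for $2$-matchings without short cycles. The other is a transformation in which each cycle is present both as a single node and as a sequence of ports, so that one matching decides how all cycles are used. Apart from an additive constant, the loss of $\varepsilon$ comes only from Theorem \ref{thm:nt}.

We do not know how to go below $9/8$. The example above indicates where to look: its useful chords would join an entry port to an exit port, and we omitted such edges because they can close new cycles. A way to admit them while controlling those cycles would be a natural next step. It would also be interesting to adapt the transformation to maximizing the number of edges in a path cover, where the additional vertices of Section \ref{sec:alg} are too costly.

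\end{document}
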